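\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\nat}{\mathrm{nat}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\id}{\mathrm{id}}
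\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{Rigidity of Goodwillie Towers of Higher Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heuts classified the Goodwillie towers of $\infty$-categories with prescribed derivatives by an infinite sequence of lifting problems, and deduced that the tower is unique when Tate cohomology vanishes. We solve these lifting problems in two situations where it does not vanish. If the derivatives are multilinear over $\mathbb{Z}$, or over any symplectically orientable commutative ring spectrum, the tower is still unique. If they are given by the tensor product of modules over a connective commutative ring spectrum, the space of towers is discrete and we list its points. In particular, towers whose derivatives form the spectral Lie operad correspond to sets of primes: at each prime such a tower is that of pointed spaces or that of spectral Lie algebras.
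\end{abstract}

\maketitle

\section*{Introduction}

Pointed spaces and spectral Lie algebras both stabilize to the $\infty$-category $\Sp$ of spectra, and in both cases the derivatives of the identity functor form the spectral Lie operad. They can be told apart by the Goodwillie tower
\[
\cdots \longrightarrow \cP_3\cC \longrightarrow \cP_2\cC \longrightarrow \cP_1\cC = \Sp(\cC),
\]
which Heuts \cite{H} constructed for every pointed compactly generated $\infty$-category $\cC$. He encodes the derivatives, in Koszul dual form, as a stable $\infty$-operad $\cO^\otimes$, and forms the space $\cG_n(\cO^\otimes)$ of all possible $n$th stages with these derivatives. His main theorem describes $\cG_n$ as the space of solutions to a lifting problem over $\cG_{n-1}$. A solution is called a \emph{Tate diagonal}.

When the Tate cohomology of the symmetric groups vanishes, the spaces $\cG_n$ are contractible. Otherwise they can be large. For the smash product of spectra, $\cG_2$ is the zeroth space of the $2$-complete sphere, and the higher layers involve Tate spectra of partition complexes \cite[6.23, 6.24]{H}. The theorem does not say which stages extend further, nor what the space of towers $\cG_\infty = \varprojlim \cG_n$ is. These are the questions we address.

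Our first result replaces the vanishing of Tate cohomology by a linearity hypothesis. The precise version is Theorem \ref{thm:orientable}.

\begin{theorem}\label{thm:introA}
If the derivatives $\cO^\otimes$ are multilinear over $\mathbb{Z}$, over a complex orientable commutative ring spectrum, or over $ko$, then $\cG_n(\cO^\otimes)$ is contractible for every $n$.
\end{theorem}

In this situation the derivatives determine the tower, which is the one Koszul dual to algebras over the derivatives of the identity. This is the conclusion of \cite[Theorem 0.1]{H}, now also in characteristic $p$. Over the sphere the tower is not unique, but almost all of the spaces $\cG_n$ cancels in the limit.

\begin{theorem}\label{thm:introB}
The space $\cG_\infty(\Sp^\otimes)$ is equivalent to the discrete set of all sets of primes. The tower of pointed spaces corresponds to the set of all primes, and the tower of spectral Lie algebras to the empty set.
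\end{theorem}

This is a special case of Theorem \ref{thm:connective}, which computes $\cG_\infty(\Mod_R^\otimes)$ for every connective commutative ring spectrum $R$. The answer is always a set. Its elements choose, at each prime $p$, a summand of $R^\wedge_p$ which is a $p$-complete ring of sphere-valued functions on a profinite set. For a general symmetric monoidal $\cO$ we attach to a tower one idempotent for each prime, and show that the vanishing of these idempotents is necessary and sufficient for the conclusion of \cite[Theorem 0.1]{H} to hold in all degrees.

The two results have different proofs. For Theorem \ref{thm:introA}, powers of an Euler class give operators which detect the degree of a multilinear functor and commute with Tate constructions. A Tate diagonal would have to raise the degree. For Theorem \ref{thm:introB}, we show that the $2n$th stage of a tower equips the $n$th stage with a smash product. The Tate diagonals are then idempotent. Idempotents do not deform, and only the Tate diagonals of prime degree can contribute new ones.

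Several ingredients have precedents. Nikolaus and Scholze showed that the Tate diagonal of spectra is canonically multiplicative, and that there is no multiplicative Tate diagonal over $\mathbb{Z}$ \cite[III.3.1, III.1.10]{NS}; see also Lawson \cite{Law}. Theorem \ref{thm:introA} extends the second phenomenon to all degrees and all operads. Smash products were constructed for spectral Lie algebras by Blans and Heuts \cite{BH}, and for the second stage of the tower of spaces by Nervo \cite{Ner}. We need them for an arbitrary tower. The comparison of Frobenius with the canonical map is central to the models for spaces of Mandell \cite{Man} and Yuan \cite{Yua}. Towers of functors were classified by Arone and Ching \cite{AC}. Malin \cite{Mal} studied when derivatives classify such towers, in terms of semiadditivity. Our Lemma \ref{lem:stagegeneric} is close to the description of the Koszul dual of the derivatives as a coendomorphism operad in \cite{Mal,BB}. We know of no earlier determination of $\cG_\infty(\Sp^\otimes)$.

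\section{Main results}\label{sec:main}

We follow the conventions of \cite{H}. Rings are commutative ring spectra, and $S$ is the sphere. We write $\cC^c$ for the compact objects of $\cC$ and $\nat$ for the spectrum of natural transformations. A functor of several variables is \emph{multiexact} if it is exact in each.

Fix a nonunital stable $\infty$-operad $\cO^\otimes$. Its underlying $\infty$-category $\cO$ is stable and compactly generated, and it has tensor product functors $\otimes^k\colon \cO^k \to \cO$ preserving colimits in each variable. A pointed compactly generated $\cC$ has such an operad $\Sp(\cC)^\otimes$, in which $\otimes^k$ is the derivative of the $k$-fold product functor. An \emph{$n$-stage} is an $n$-excisive $\infty$-category $\cC$ with an identification of $\Sp(\cC)^\otimes$ with $\cO^\otimes$ in arities at most $n$. The space of $n$-stages is $\cG_n=\cG_n(\cO^\otimes)$, and a \emph{tower} is a point of $\cG_\infty$. For an $n$-stage $\cC$ and $m \leq n$ we abbreviate $\cC_m = (\cP_m\cC)^c$.

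Let $\cK_n$ be the $\infty$-category of $n$-truncated coalgebras with compact underlying object, denoted $\mathrm{coAlg}(\tau_n\cO^\otimes)^c$ in \cite{H}. Such a coalgebra has comultiplications $\delta_k\colon X \to X^{\otimes k}$ for $k \leq n$, and $\cK_1 = \cO^c$. Let $\odot^n$ be the $n$-fold tensor product of the truncation $\tau_{n-1}\cO^\otimes$. It is a finite limit of composites of the functors $\otimes^j$ with $j<n$ \cite[4.10]{H}. The functors $\cO^c \to \cO$ given by
\[
\Theta_n(X) = (X^{\otimes n})^{t\Sigma_n}, \qquad \Psi_n(X) = (X^{\odot n})^{t\Sigma_n}
\]
are reduced and $(n-1)$-excisive \cite[4.29]{H}. For a functor $F$, let $\cL(F)$ be the $\infty$-category of compact objects $X$ with a map $X \to F(X)$. The square of \cite[4.23]{H}, followed by the maps from fixed points to Tate constructions, gives a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
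\cK_n \ar[r]^-{\varphi_n}\ar[d] & \cL(\Theta_n) \ar[d] \\
\cK_{n-1} \ar[r]^-{\psi_n} & \cL(\Psi_n).
}}
\end{equation}
Put $\cK_n^t = \cK_{n-1} \times_{\cL(\Psi_n)} \cL(\Theta_n)$. The functor $\Sigma^\infty$ of an $n$-stage $\cC$ lifts to a functor $U = U_\cC \colon \cC_n \to \cK_n$. We use Heuts's classification in the following form \cite[1.23, 4.30, 5.12, 6.1]{H}.

\begin{theorem}[Heuts]\label{thm:heuts}
The space $\cG_1$ is contractible. For $n \geq 2$ the following hold.
\begin{itemize}
\item[(a)] Naturally in the $n$-stage $\cC$, there is a pullback square
\[
\xymatrix{
\cC_n \ar[r]^-U \ar[d] & \cK_n \ar[d] \\
\cC_{n-1} \ar[r]^-{t_n} & \cK_n^t
}
\]
in which $t_n$, the Tate diagonal, lifts $U\colon \cC_{n-1} \to \cK_{n-1}$.
\item[(b)] The assignment $\cC \mapsto t_n$ identifies the fiber of $\cG_n \to \cG_{n-1}$ over $\cB$ with the space of lifts of $U_\cB$ to $\cK_n^t$.
\item[(c)] There is a tower $\cZ$ whose Tate diagonals $\Sigma^\infty \to \Theta_n\Sigma^\infty$ are all null. Its stages are the $\infty$-categories $\mathrm{coAlg}^{\mathrm{ind}}_{\mathrm{dp}}(\tau_n\cO^\otimes)$ of divided power coalgebras.
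\end{itemize}
\end{theorem}

For $\cO = \Sp$ the tower $\cZ$ is that of spectral Lie algebras \cite[6.5]{H}.

Call a ring $R$ \emph{symplectically orientable} if the tautological quaternionic line bundle over $\mathbb{H}P^\infty$ has a Thom class in $R$-cohomology. Examples are all complex orientable rings, as well as $ko$ and $KO$. If $\cO$ is $R$-linear, a functor $\cO^k \to \cO$ is \emph{$R$-multilinear} if it factors through a colimit-preserving $R$-linear functor $\cO \otimes_R \cdots \otimes_R \cO \to \cO$.

\begin{theorem}\label{thm:orientable}
Let $R$ be symplectically orientable. Suppose that $\cO$ is $R$-linear and that $\otimes^k$ is $R$-multilinear for each $k \leq n$. Then $\cG_m(\cO^\otimes)$ is contractible for $m \leq n$. In particular, every $n$-stage is canonically equivalent to $\mathrm{coAlg}^{\mathrm{ind}}_{\mathrm{dp}}(\tau_n\cO^\otimes)$.
\end{theorem}

The multilinear structures need not be compatible with the symmetric group actions or with the operad structure.

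We turn to the symmetric monoidal case. By a \emph{tensor category} we mean a compactly generated stable $\infty$-category $\cO$ with a symmetric monoidal structure which preserves colimits in each variable, such that the unit $\one$ is compact and tensor products of compact objects are compact. Let $\cO^\otimes$ be its nonunital operad. For a prime $p$ consider the ring
\[
A_p = \map\bigl(\one, (\one_{(p)})^{t\Sigma_p}\bigr).
\]
In Section \ref{subsec:prime} we extract from the Tate diagonal $t_p$ of a $p$-stage $\cC$ an element $e_p(\cC) \in \pi_0A_p$.

\begin{definition}
A sequence $(e_p)_{p \leq n}$ with $e_p \in \pi_0 A_p$ is \emph{rigid} if the restriction of $\cG_{2n} \to \cG_n$ to the $2n$-stages with these invariants is homotopic to a constant map.
\end{definition}

\begin{theorem}\label{thm:tensor}
Let $\cO$ be a tensor category.
\begin{itemize}
\item[(a)] If $\cC$ is a $2p$-stage, then $e_p(\cC)$ is idempotent.
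\item[(b)] The zero sequence is rigid for every $n$. In particular, a $2n$-stage $\cC$ has $\cP_n\cC \simeq \mathrm{coAlg}^{\mathrm{ind}}_{\mathrm{dp}}(\tau_n\cO^\otimes)$ as $n$-stages if and only if $e_p(\cC) = 0$ for all $p \leq n$.
\item[(c)] The space of towers with $e_p = 0$ for all $p$ is contractible.
\end{itemize}
\end{theorem}

Now let $\cO = \Mod_R$ with $R$ connective. We will see in Lemma \ref{lem:idempotents} that the idempotents of $\pi_0A_p$ are in bijection with those of $\pi_0R/p = H_0(R;\Fp)$.

\begin{definition}
An idempotent $\epsilon \in H_0(R;\Fp)$ is \emph{spherical} if $\epsilon H_i(R;\Fp) = 0$ for $i>0$ and $x^p = x$ for all $x \in \epsilon H_0(R;\Fp)$. Write $B_p(R)$ for the set of spherical idempotents.
\end{definition}

\begin{theorem}\label{thm:connective}
Let $R$ be a connective ring and $\cO = \Mod_R$.
\begin{itemize}
\item[(a)] If $\cC$ is a $2p$-stage, then $e_p(\cC)$ is spherical.
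\item[(b)] Every sequence of spherical idempotents is rigid. Hence $\cG_{2n} \to \cG_n$ factors up to homotopy through the set $\prod_{p \leq n} B_p(R)$.
\item[(c)] The invariants $e_p$ define an equivalence
\[
\cG_\infty(\Mod_R^\otimes) \longrightarrow \prod_p B_p(R).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The number $2n$ cannot be lowered when $n$ is prime (Proposition \ref{prop:sharp}). For general tensor categories the $e_p$ are not complete invariants (Example \ref{ex:galois}), and we do not classify the towers with nonzero $e_p$ there. Nor do we compute $\cG_\infty$ for operads which are neither symmetric monoidal nor covered by Theorem \ref{thm:orientable}. That theorem complements \cite[Corollary 1.25]{H} and does not contain it, since Tate vanishing does not require an orientation.
\end{remark}

\section{The case of orientable coefficients}

In this section we prove Theorem \ref{thm:orientable}. Let $R$ and $\cO$ be as in that theorem, and let $\mathcal{E}$ be the stable $\infty$-category of reduced functors $\cO^c \to \cO$. Fix $m \geq 2$ and define an autoequivalence $\Phi$ of $\mathcal{E}$ by
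\[
(\Phi F)(X) = \Sigma^{-4m}F(\Sigma^4X).
\]

\begin{lemma}\label{lem:weight}
There is a natural transformation $c\colon \id_{\mathcal{E}} \to \Phi$ with the following property. If $F(X) = B(X,\ldots,X)$ for an $R$-multilinear functor $B$ of $k \geq 1$ variables, then $c_F$ is an equivalence for $k = m$ and is null for $k \neq m$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the tautological bundle over $Y = \mathbb{H}P^{m-1}$, with Thom class $u$ and Euler class $x \in R^4(Y)$. The $R$-module $R^Y$ is free on $1, x, \ldots, x^{m-1}$. The class $u$ trivializes the local system of $R$-modules $R \otimes S^\gamma$. It therefore gives equivalences $X \otimes S^\gamma \simeq \Sigma^4X$ of local systems on $Y$, natural in $X \in \cO$.

A reduced functor $F$ has assembly maps $F(X) \otimes K \to F(X \otimes K)$ for finite pointed spaces $K$, natural in $F$, $X$ and $K$. Let $K$ run through the fibers of $S^\gamma$ and trivialize both sides. We obtain a natural map
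\[
\Sigma^4F(X) \longrightarrow F(\Sigma^4X)^Y \simeq F(\Sigma^4X) \otimes_R R^Y.
\]
Define $c_F$ to be the coefficient of $x^{m-1}$, desuspended four times.

Suppose $F(X) = B(X,\ldots,X)$. Then $F(X \otimes_R P) \simeq F(X) \otimes_R P^{\otimes_R k}$ naturally in the perfect $R$-module $P$, and the assembly map is induced by the diagonal $K \to K^{\wedge k}$. The diagonal $S^\gamma \to S^{k\gamma}$ pulls $u^{\otimes k}$ back to $u^k = x^{k-1}u$. So the displayed map is multiplication by $x^{k-1}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orientable}]
Let $2 \leq m \leq n$ and let $\cB$ be an $(m-1)$-stage. By Theorem \ref{thm:heuts}(b) it suffices to show that $\nat(\Sigma^\infty_\cB, F\Sigma^\infty_\cB) = 0$ for $F = \Theta_m$ and $F = \Psi_m$.

The functors on which $c$ is an equivalence are closed under limits and colimits, because $\Phi$ preserves both. By Lemma \ref{lem:weight} they include $X^{\otimes m}$. They also include $X^{\odot m}$, which is a limit of diagonals of $R$-multilinear functors of $m$ variables. Hence they include the homotopy orbits, the homotopy fixed points and the Tate constructions of these two functors. So $c_F$ is an equivalence.

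Let $G(X) = X^{\otimes k}$ with $1 \leq k<m$, so that $c_G$ is null. For any $\alpha\colon G \to \Sigma^jF$ we have $c_{\Sigma^jF} \circ \alpha \simeq \Phi(\alpha) \circ c_G \simeq 0$. Thus $\alpha$ is null, and $\nat(G,F) = 0$.

Extend $F$ to $\cO$ by filtered colimits. By adjunction, and since $F$ is $(m-1)$-excisive,
\[
\nat(\Sigma^\infty_\cB, F\Sigma^\infty_\cB) \simeq \nat(\Sigma^\infty_\cB\Omega^\infty_\cB, F) \simeq \nat\bigl(P_{m-1}(\Sigma^\infty_\cB\Omega^\infty_\cB), F\bigr).
\]
The layers of $P_{m-1}(\Sigma^\infty_\cB\Omega^\infty_\cB)$ are the functors $(X^{\otimes k})_{h\Sigma_k}$ with $1 \leq k<m$ \cite[1.16]{H}. So the last spectrum vanishes.
\end{proof}

\section{Generic families of coalgebras}

The purpose of this section is to show that an $n$-stage can be recognized from any sufficiently rich diagram of coalgebras in it. The operad $\cO^\otimes$ is arbitrary here.

A \emph{family} is a functor $V\colon \cI \to \cK_n$ from a small $\infty$-category. We also write $V$ for its truncations and for the underlying functor to $\cO^c$. For $F \colon \cO^c \to \cO$ put
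\[
N_V(F) = \nat(V, FV).
\]
For $2 \leq m \leq n+1$ let $T_m(V)$ be the space of lifts of $V\colon \cI \to \cK_{m-1}$ to $\cK_m^t$. It is the fiber of $\Omega^\infty N_V(\Theta_m) \to \Omega^\infty N_V(\Psi_m)$ over $\psi_m(V)$. For $m \leq n$ it has a preferred point $\varphi_m(V)$. In this notation the fiber of $\cG_m \to \cG_{m-1}$ over $\cB$ is $T_m(U_\cB)$.

Let $\Lift(V,\cC_m)$ be the space of lifts of $V$ through $U\colon \cC_m \to \cK_m$. It is contractible for $m=1$. By Theorem \ref{thm:heuts}(a), the fiber of $\Lift(V,\cC_m) \to \Lift(V,\cC_{m-1})$ over $f$ is the path space
\begin{equation}\label{eq:paths}
\mathrm{Path}_{T_m(V)}\bigl(f^*t_m, \varphi_m(V)\bigr).
\end{equation}
Induction on $m$ gives the following.

\begin{lemma}\label{lem:restrict}
Suppose that $g\colon \cI' \to \cI$ induces equivalences $N_V(F) \to N_{Vg}(F)$ for $F = \Theta_m, \Psi_m$ and all $m \leq n$. Then $\Lift(V,\cC_n) \to \Lift(Vg,\cC_n)$ is an equivalence for every $n$-stage $\cC$.
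\end{lemma}

\begin{definition}
For $1 \leq k \leq n$ and a multiexact functor $M\colon (\cO^c)^k \to \cO$, precomposition with $\delta_k$ gives a map
\[
\kappa_V\colon \nat(\otimes^k, M) \longrightarrow \nat\bigl(V, M(V,\ldots,V)\bigr).
\]
The family $V$ is \emph{$n$-generic} if all these maps are equivalences.

A \emph{class of coefficients} is a full subcategory $\cF$ of the reduced functors $\cO^c \to \cO$ which contains $\Theta_m$ and $\Psi_m$ for $m \leq n$, and is closed under limits and under $F \mapsto F((-)^{\oplus k})$. We say that $V$ is \emph{$n$-generic for $\cF$} if $\kappa_V$ is an equivalence whenever $M$ is the cross effect $\mathrm{cr}_kF$ of a $k$-excisive $F \in \cF$, with $k \leq n$.
\end{definition}

Until Section \ref{sec:rings} the reader may take $\cF$ to consist of all reduced functors.

\begin{lemma}\label{lem:devissage}
Let $F \in \cF$ be $n$-excisive.
\begin{itemize}
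\item[(a)] $F$ is built by limits and extensions from functors $(\mathrm{cr}_kG)(X,\ldots,X)$, where $1 \leq k \leq n$ and $G \in \cF$ is $k$-excisive.
\item[(b)] If $V$ and $Vg$ are both $n$-generic for $\cF$, then $N_V(F) \to N_{Vg}(F)$ is an equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
The diagonal of $X$ induces a map $F(X) \to (\mathrm{cr}_nF)(X,\ldots,X)^{h\Sigma_n}$, which is an equivalence on $n$th cross effects \cite{McC,Kuh}. Its fiber is therefore $(n-1)$-excisive, and it lies in $\cF$. Part (a) follows by induction. Both sides in (b) are exact in $F$ and preserve limits. So (b) follows from (a) and the relation $g^*\kappa_V \simeq \kappa_{Vg}$.
\end{proof}

\begin{lemma}\label{lem:stagegeneric}
For every $n$-stage $\cC$ the family $U\colon \cC_n \to \cK_n$ is $n$-generic.
\end{lemma}
\begin{proof}
Extend $M$ to $\cO^k$ by filtered colimits. We have equivalences of spaces of natural transformations
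\begin{align*}
\mathrm{Nat}(\otimes^k, M) &\simeq \mathrm{Nat}\bigl(\Omega^\infty Y_1 \times \cdots \times \Omega^\infty Y_k,\ \Omega^\infty M(Y_1,\ldots,Y_k)\bigr) \\
&\simeq \mathrm{Nat}\bigl(X_1 \times \cdots \times X_k,\ \Omega^\infty M(\Sigma^\infty X_1,\ldots,\Sigma^\infty X_k)\bigr) \\
&\simeq \mathrm{Nat}\bigl(\Sigma^\infty X,\ M(\Sigma^\infty X,\ldots,\Sigma^\infty X)\bigr).
\end{align*}
The first is the universal property of the derivative of the product functor \cite[\S 6.2.1]{HA}. The others use the adjunction between $\Sigma^\infty$ and $\Omega^\infty$ and the adjunction between diagonal and product. The last space may be computed on compact objects, because $\Sigma^\infty$ preserves filtered colimits. The composite is precomposition with $\delta_k$, by the description of $\delta_k$ in \cite[Appendix B]{H}. Applying this to all shifts of $M$ proves the lemma.
\end{proof}

\begin{proposition}\label{prop:recognition}
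If $V$ is $n$-generic for some class of coefficients, then the space of pairs $(\cC, f)$ with $\cC \in \cG_n$ and $f \in \Lift(V,\cC_n)$ is contractible. Hence $V$ determines an $n$-stage $\langle V \rangle$, and
\[
\Lift(V,\cC_n) \simeq \mathrm{Path}_{\cG_n}(\langle V \rangle, \cC).
\]
\end{proposition}
\begin{proof}
We induct on $n$, the case $n=1$ being trivial. Let $(\cB,f)$ be such a pair in degree $n-1$. By Theorem \ref{thm:heuts}(b) and \eqref{eq:paths}, its extensions to degree $n$ form the fiber of $f^*\colon T_n(U_\cB) \to T_n(V)$ over $\varphi_n(V)$. The functors $\Theta_n$ and $\Psi_n$ are $(n-1)$-excisive. So $f^*$ is an equivalence by Lemmas \ref{lem:devissage}(b) and \ref{lem:stagegeneric}.
\end{proof}

\begin{remark}\label{rmk:formula}
The proof gives a formula for $\langle V \rangle$. Suppose that the composite $\cI \to \cK_n \to \cK_n^t$ factors through a functor $\cI' \to \cK_n^t$. View the latter as a family $V'$ with a point $t \in T_n(V')$, and assume that $V'$ is $(n-1)$-generic for the same class. Then $\langle V \rangle$ lies over $\langle V' \rangle$, and its Tate diagonal corresponds to $t$ under the equivalence $T_n(U_{\langle V' \rangle}) \to T_n(V')$.
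\end{remark}

\section{Constructing smash products}

From now on $\cO$ is a tensor category. Let $\Pi_n$ be the nerve of the poset of partitions of $\{1,\ldots,n\}$ which are neither discrete nor indiscrete. We need the following formal properties of truncated coalgebras, whose proof is in Appendix \ref{sec:appendix}.

\begin{lemma}\label{lem:monoidal}
\begin{itemize}
\item[(a)] $X^{\odot n}$ is the cotensor $(X^{\otimes n})^{\Pi_n}$, and the map $X^{\otimes n} \to X^{\odot n}$ is induced by $\Pi_n \to \ast$.
\item[(b)] The square \eqref{eq:square} is a square of symmetric monoidal $\infty$-categories over $\cO^c$, where the right-hand terms use the lax monoidal structures of $\Theta_n$ and $\Psi_n$. It is natural for symmetric monoidal functors between tensor categories which preserve colimits and compact objects.
\item[(c)] For $Z \in \cK_{2n}$, the map $\delta_2\colon Z \to Z \otimes Z$ refines naturally to a map in $\cK_n$. Moreover $(\delta_k \otimes \delta_k)\delta_2 \simeq \delta_{2k}$ for $k \leq n$.
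\end{itemize}
\end{lemma}

Let $\cO'$ be either $\Sp$ or $\cO$, acting on $\cO$ by the tensor product. Given families $V\colon \cI \to \cK_n(\cO')$ and $W\colon \mathcal{J} \to \cK_n(\cO)$, their tensor product is a family $V \boxtimes W\colon \cI \times \mathcal{J} \to \cK_n(\cO)$. For a multiexact functor $M$ of $k$ variables put
\[
\widetilde{M}(X_1,\ldots,X_k,Y_1,\ldots,Y_k) = M(X_1 \otimes Y_1, \ldots, X_k \otimes Y_k),
\]
where $X_i \in \cO'^c$ and $Y_i \in \cO^c$.

\begin{lemma}\label{lem:fubini}
Suppose that $V$ and $W$ are $n$-generic.
\begin{itemize}
\item[(a)] For $k \leq n$, precomposition with $\delta_k \otimes \delta_k$ is an equivalence
\[
\nat(\otimes^{2k}, \widetilde{M}) \longrightarrow \nat\bigl(V \boxtimes W, M(V \boxtimes W, \ldots, V \boxtimes W)\bigr).
\]
\item[(b)] If $Vg$ and $Wh$ are $n$-generic too, then $N_{V \boxtimes W}(F) \to N_{Vg \boxtimes Wh}(F)$ is an equivalence for every reduced $n$-excisive $F$.
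\item[(c)] If $\cO' = \Sp$, then $V \boxtimes W$ is $n$-generic.
\end{itemize}
\end{lemma}
\begin{proof}
The target in (a) is an end over $\cI \times \mathcal{J}$. Compute the end over $\mathcal{J}$ first, moving the factor $V(i)$ to the right by adjunction. Genericity of $W$ replaces it by an end over the variables $Y_1,\ldots,Y_k$. Now interchange the two ends and treat $V$ in the same way. This proves (a). Part (b) follows from (a) and Lemma \ref{lem:devissage}(a).

An exact functor on $\Sp^c$ is determined by its value on $S$. So for $\cO' = \Sp$ the evident map $\nat(\otimes^k,M) \to \nat(\otimes^{2k},\widetilde{M})$ is an equivalence, with inverse given by setting $X_i = S$. Hence (c) follows from (a).
\end{proof}

A \emph{magma} is an $\infty$-category $\cI$ with a functor $\mu \colon \cI \times \cI \to \cI$, subject to no axioms. A map of magmas is a functor with a homotopy making it commute with $\mu$. Limits of magmas are computed on underlying $\infty$-categories. A \emph{product} on an $n$-stage $\cC$ is a point of $\Lift(U \boxtimes U, \cC_n)$. In other words, it is a magma structure on $\cC_n$ together with a refinement of $U$ to a map of magmas.

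\begin{lemma}\label{lem:products}
A product on $\cC_n$ is the same as a product $\mu$ on $\cC_{n-1}$ together with a path $\mu^*t_n \simeq t_n \otimes t_n$ in $T_n(U \boxtimes U)$. These data make the square of Theorem \ref{thm:heuts}(a) a pullback of magmas.
\end{lemma}
\begin{proof}
By the pullback square, a product on $\cC_n$ is a lift through $t_n$ of the composite
\[
\cC_n \times \cC_n \longrightarrow \cC_{n-1} \times \cC_{n-1} \xrightarrow{t_n \otimes t_n} \cK_n^t.
\]
Such a lift consists of a point of $\Lift(U \boxtimes U, \cC_{n-1})$ and a path in $T_n(U \boxtimes U)$, both spaces being formed with source $\cC_n \times \cC_n$. By Lemmas \ref{lem:restrict}, \ref{lem:stagegeneric} and \ref{lem:fubini}(b), neither space changes if we take $\cC_{n-1} \times \cC_{n-1}$ as the source. Thus $t_n$ becomes a map of magmas, and the given product is the one induced on the pullback.
\end{proof}

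\begin{proposition}\label{prop:smash}
Every $2n$-stage $\cC$ determines a product on $\cC_n$, naturally in $\cC \in \cG_{2n}$.
\end{proposition}
\begin{proof}
Let $\cI$ be the $\infty$-category of spans $X \leftarrow Z \to Y$ in $\cC_{2n}$. Define families $W, V\colon \cI \to \cK_n$ by $W = UZ$ and $V = UX \otimes UY$. By Lemma \ref{lem:monoidal}(c) the composite
\[
UZ \xrightarrow{\delta_2} UZ \otimes UZ \longrightarrow UX \otimes UY
\]
defines a family $\omega\colon \cI \times \Delta^1 \to \cK_n$. We claim that the restriction map $\Lift(\omega,\cC_n) \to \Lift(W,\cC_n)$ is an equivalence.

We have $N_\omega(F) \simeq N_W(F) \times_{\nat(W,FV)} N_V(F)$. By Lemmas \ref{lem:restrict} and \ref{lem:devissage}(a), it suffices to show that $N_V(F) \to \nat(W,FV)$ is an equivalence when $F(X) = M(X,\ldots,X)$, with $M$ multiexact in $k \leq n$ variables. Consider the maps
\[
\nat(\otimes^{2k},\widetilde{M}) \longrightarrow N_V(F) \longrightarrow \nat(W,FV) \longrightarrow \nat\bigl(U,\widetilde{M}(U,\ldots,U)\bigr),
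\]
the last being restriction to constant spans. The projection $\cI \to \cC_{2n} \times \cC_{2n}$ has the fully faithful left adjoint $(X,Y) \mapsto (X \leftarrow 0 \to Y)$. So precomposition with the projection is fully faithful, and the first map is an equivalence by Lemma \ref{lem:fubini}(a). The last map is an equivalence because the constant span functor is left adjoint to evaluation at $Z$. By Lemma \ref{lem:monoidal}(c) the whole composite is $\kappa_U$ in arity $2k$, which is an equivalence by Lemma \ref{lem:stagegeneric}. This proves the claim.

The family $W$ has a tautological lift, sending a span to the image of $Z$ in $\cC_n$. Extend it to $\omega$, restrict to $V$, and restrict further to the spans with $Z=0$. The result is a lift of $U \boxtimes U\colon \cC_{2n} \times \cC_{2n} \to \cK_n$ to $\cC_n$. By Lemmas \ref{lem:restrict} and \ref{lem:fubini}(b) it descends uniquely to a product on $\cC_n$. Each step applies a natural map or inverts a natural equivalence, so the construction is natural in $\cC$.
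\end{proof}

\section{The space of Goodwillie towers}

In this section we define the invariants $e_p$ and prove Theorem \ref{thm:tensor}.

\subsection{The Tate diagonal at a prime}\label{subsec:prime}

Let $\Theta_m^p$ and $\Psi_m^p$ be the functors obtained by localizing at $p$ before taking the Tate construction. The fixed point arguments below are elementary cases of those in \cite{ADL}.

\begin{lemma}\label{lem:sylow}
\begin{itemize}
\item[(a)] $\Theta_m \simeq \prod_{p \leq m}\Theta_m^p$ and $\Psi_m \simeq \prod_{p \leq m}\Psi_m^p$ as lax symmetric monoidal functors.
\item[(b)] If $p<m$, then $\Theta_m^p \to \Psi_m^p$ has a natural retraction.
\item[(c)] $\Psi_p^p = 0$, and $\Theta_p^p$ is exact.
\end{itemize}
\end{lemma}
\begin{proof}
The integer $m!$ acts invertibly on the cofiber of $Y \to \prod_{p \leq m}Y_{(p)}$, so the Tate construction of this cofiber vanishes. This gives (a).

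Let $P \subseteq \Sigma_m$ be a Sylow $p$-subgroup. For $p$-local $Y$, the restriction $Y^{t\Sigma_m} \to Y^{tP}$ is naturally split injective. Indeed, its composite with the transfer is induced by an equivariant self-map of $Y$ whose underlying map is multiplication by the index of $P$.

Suppose $p<m$. The orbits of a central subgroup of order $p$ in $P$ form a $P$-fixed vertex of $\Pi_m$. Evaluation at this vertex factors the restriction $\Theta_m^p(X) \to (X_{(p)}^{\otimes m})^{tP}$ through $\Psi_m^p(X)$. This proves (b).

If $m=p$, then $P = C_p$ acts freely on the finite complex $\Pi_p$, so $\Psi_p^p = 0$. Finally, $\Theta_p^p$ is a retract of $(X_{(p)}^{\otimes p})^{tC_p}$. The latter is exact by \cite[III.1.1]{NS}, whose proof applies in any tensor category.
\end{proof}

Let $\cC$ be a $p$-stage. Since $U \colon \cC_{p-1} \to \cK_{p-1}$ is $1$-generic and $\Theta_p^p$ is exact, we have $N_U(\Theta_p^p) \simeq \nat(\id,\Theta_p^p)$. So the $p$-primary component of $t_p$ comes from a unique natural transformation
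\[
\Delta_p\colon X \longrightarrow \Theta_p^p(X), \qquad X \in \cO^c.
\]
We define $e_p(\cC) \in \pi_0A_p$ to be its value at $X = \one$.

\begin{proof}[Proof of Theorem \ref{thm:tensor}(a)]
By Proposition \ref{prop:smash} and Lemma \ref{lem:products}, the transformations $\Delta_p(X \otimes Y)$ and $\Delta_p(X) \otimes \Delta_p(Y)$ agree after restriction to $\cC_{p-1} \times \cC_{p-1}$. By Lemma \ref{lem:fubini}(a) with $k=1$ they agree on $\cO^c \times \cO^c$. Now put $X = Y = \one$.
\end{proof}

\subsection{Multiplicative lifts}

Let $\cA$ be the tower $\cZ$ for the tensor category $\Sp$, and give $\cA_n$ the product of Proposition \ref{prop:smash}. We consider two families which are maps of magmas:
\begin{itemize}
\item[($V^0$)] the composite $\cA_n \to \cK_n(\Sp) \to \cK_n(\cO)$;
\item[($V^1$)] the one-point family at the unit coalgebra $\one$.
\end{itemize}

\begin{proposition}\label{prop:multlifts}
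Let $\epsilon \in \{0,1\}$. Let $\cC$ be an $n$-stage with a product, such that $e_p(\cC) = \epsilon$ for all $p \leq n$. Then the space of lifts of $V^\epsilon$ to a map of magmas into $\cC_n$ is contractible.
\end{proposition}
\begin{proof}
Put $V = V^\epsilon$, and let $F$ be $\Theta_m$ or $\Psi_m$ with $m \leq n$. Let $E(F)$ be the space of lifts of $V$ along $\cL(F) \to \cO^c$ as a map of magmas. It is the equalizer of the two maps
\[
\Omega^\infty N_V(F) \rightrightarrows \Omega^\infty N_{V \boxtimes V}(F), \qquad x \mapsto \mu^*x, \quad x \mapsto x \otimes x.
\]
The map $\mu^*$ is an equivalence. For $\epsilon = 1$ this is trivial. For $\epsilon = 0$, both $U_\cA$ and $U_\cA \boxtimes U_\cA \simeq U_\cA\mu$ are generic by Lemma \ref{lem:fubini}(c). We may therefore apply Lemma \ref{lem:devissage}(b) to the functor $X \mapsto \map(\one, F(\one \otimes X))$ on $\Sp^c$.

So the spectrum $N_V(F)$ has a bilinear product, and $E(F)$ is the fiber of $x \mapsto x^2-x$ over $0$. For $\epsilon = 1$ this product is that of the ring $\map(\one,F(\one))$. Squaring induces zero on the homotopy groups of the zero component, since the reduced diagonal of a sphere of positive dimension is null. Hence $x \mapsto x^2-x$ maps the component of $\epsilon$ to the zero component by an equivalence, inducing $2\epsilon-1$ on homotopy groups. It follows that the part $E^\epsilon(F) \subseteq E(F)$ lying over the component of $\epsilon$ is contractible. The point $\varphi_m(V)$ lies in $E^\epsilon(\Theta_m)$: for $\epsilon = 0$ this is Theorem \ref{thm:heuts}(c), and for $\epsilon = 1$ it holds because $\varphi_m$ preserves the unit.

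We now lift by induction on $m$, starting from $\cC_1 = \cK_1$. Let $f$ be a lift to $\cC_{m-1}$ as a map of magmas. By Lemma \ref{lem:products}, its lifts to $\cC_m$ form the space of paths from $f^*t_m$ to $\varphi_m(V)$ in the fiber of $E(\Theta_m) \to E(\Psi_m)$ over $\psi_m(V)$. Suppose we know that $f^*t_m \in E^\epsilon(\Theta_m)$. Then both points lie in a fiber of $E^\epsilon(\Theta_m) \to E^\epsilon(\Psi_m)$, so the path space is contractible, as required.

It remains to check that $f^*t_m$ and $\varphi_m(V)$ agree in
\[
\pi_0N_V(\Theta_m) = \prod_{p \leq m}\pi_0N_V(\Theta_m^p).
\]
They have the same image in $\pi_0N_V(\Psi_m)$, so their components agree for $p<m$ by Lemma \ref{lem:sylow}(b). If $m=p$ is prime, the remaining component of $f^*t_p$ is the restriction of $\Delta_p$ to $V$. For $\epsilon = 1$ this is $e_p = 1$. For $\epsilon = 0$ it is restricted from $X \mapsto \Delta_p(\one \otimes X)$. This is a transformation between exact functors on $\Sp^c$, so it is null because its value $e_p$ on $S$ is.
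\end{proof}

\subsection{Rigidity}

By Lemma \ref{lem:fubini}(c) and Proposition \ref{prop:recognition} there are maps
\[
z_n\colon \cG_n(\cO^\otimes) \longrightarrow \cG_n(\cO^\otimes), \qquad \cC \longmapsto \langle U_\cA \boxtimes U_\cC \rangle.
\]

\begin{lemma}\label{lem:absorb}
The $(n-1)$-fold iterate of $z_n$ is homotopic to a constant map.
\end{lemma}
\begin{proof}
Let $\pi\colon \cG_n \to \cG_{n-1}$ be the projection. By Remark \ref{rmk:formula} we have $\pi z_n \simeq z_{n-1}\pi$, and on the fiber over $\cB$ the map $z_n$ is
\[
T_n(U_\cB) \xrightarrow{t^\cA_n \otimes -} T_n(U_{\cA_{n-1}} \boxtimes U_\cB) \simeq T_n(U_{z_{n-1}\cB}).
\]
The first map is induced on horizontal fibers by the square
\[
\xymatrix{
N_{U_\cB}(\Theta_n) \ar[r]\ar[d] & N_{U_\cB}(\Psi_n) \ar[d] \\
N_{U_{\cA_{n-1}} \boxtimes U_\cB}(\Theta_n) \ar[r] & N_{U_{\cA_{n-1}} \boxtimes U_\cB}(\Psi_n).
}
\]
Its vertical maps multiply by $t_n^\cA \in \Omega^\infty N_{U_{\cA_{n-1}}}(\Theta_n)$ and by the image of this element in $\Omega^\infty N_{U_{\cA_{n-1}}}(\Psi_n)$. The square, viewed as a map of arrows, depends linearly on $t_n^\cA$. Choose a nullhomotopy of $t_n^\cA$, which exists by Theorem \ref{thm:heuts}(c). It gives a nullhomotopy of the map of arrows, naturally in $\cB$. So the map on fibers factors through a point, naturally in $\cB$.

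This means that $z_n \simeq s\pi$ for some $s\colon \cG_{n-1} \to \cG_n$. Then $z_n^{n-1} \simeq s z_{n-1}^{n-2}\pi$, and the lemma follows by induction, as $\cG_1$ is contractible.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(e_p)$ be a sequence indexed by all primes. Suppose that for every $n$ the sequence $(e_p)_{p \leq n}$ is rigid and is realized by some $n$-stage. Then the space of towers with invariants $(e_p)$ is contractible.
\end{lemma}
\begin{proof}
Let $X_n \subseteq \cG_n$ be the union of the components with invariants $(e_p)_{p \leq n}$. The space in question is $\varprojlim X_n$. Each $X_n$ is nonempty, and $X_{2n} \to X_n$ factors through a point. So the limit agrees with that of a tower of points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}(b) and (c)]
Let $\cG' \subseteq \cG_{2n}$ consist of the stages with $e_p = 0$ for all $p \leq n$, and let $r\colon \cG' \to \cG_n$ be the projection. For $\cC \in \cG'$, Proposition \ref{prop:smash} gives a product $\mu$ on $\cC_n$. Proposition \ref{prop:multlifts} then gives a lift $f\colon \cA_n \to \cC_n$ of $V^0$. Both are natural in $\cC$. The composite $\mu \circ (f \times \id)$ is a point of
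\[
\Lift(U_{\cA_n} \boxtimes U_{\cC_n}, \cC_n) \simeq \mathrm{Path}_{\cG_n}(z_n r\cC, r\cC).
\]
Hence $r \simeq z_nr \simeq \cdots \simeq z_n^{n-1}r$, which is constant by Lemma \ref{lem:absorb}. The tower $\cZ$ has all $e_p = 0$, so the constant value is its $n$th stage. This proves (b), and (c) follows from Lemma \ref{lem:limit}.
\end{proof}

\begin{proposition}\label{prop:unit}
Suppose that the one-point family $V^1$ is $n$-generic for some class of coefficients. Then the sequence with $e_p = 1$ for all $p \leq n$ is rigid, and it is realized by $\langle V^1 \rangle$.
\end{proposition}
\begin{proof}
Let $\cC$ be a $2n$-stage with these invariants. Propositions \ref{prop:smash} and \ref{prop:multlifts} give a point of $\Lift(V^1,\cC_n) \simeq \mathrm{Path}_{\cG_n}(\langle V^1 \rangle, \cP_n\cC)$, naturally in $\cC$. The stage $\langle V^1 \rangle$ has $e_p = 1$ because its Tate diagonal restricts to $\varphi_p(\one) = 1$.
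\end{proof}

\section{Modules over a connective ring}\label{sec:rings}

Our aim here is Theorem \ref{thm:connective}. Throughout, $R$ is connective and $\cG_n(R) = \cG_n(\Mod_R^\otimes)$. We will use that $Y^{tG} \simeq \varprojlim_j (\tau_{\leq j}Y)^{tG}$ for every finite group $G$ \cite[I.2.6]{NS}.

\subsection{Base change}

\begin{lemma}\label{lem:idempotents}
The ring maps
\[
\pi_0R^\wedge_p \longrightarrow \pi_0A_p \longrightarrow \widehat{H}^0(\Sigma_p;\pi_0R_{(p)}) = \pi_0R/p
\]
induce bijections on idempotents.
\end{lemma}
\begin{proof}
The composite does, because the derived $p$-complete ring $\pi_0R^\wedge_p$ is henselian along $p$. Suppose an idempotent $e \in \pi_0A_p$ maps to zero. Each $(\Sigma^j\pi_jR_{(p)})^{t\Sigma_p}$ is a module over $(\pi_0R_{(p)})^{t\Sigma_p}$, so it is killed by $e$. By induction $e$ kills every $(\tau_{\leq j}R_{(p)})^{t\Sigma_p}$. Passing to the limit gives $eA_p = 0$, so $e=0$. Applying this to $e(1-e')$ and $e'(1-e)$ shows that the second map is injective on idempotents.
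\end{proof}

\begin{lemma}\label{lem:basechange}
Let $R \to R_i$ be finitely many maps of connective rings such that $R \to \prod_iR_i$ is an equivalence modulo $p$ for all $p \leq n$. Then there are equivalences
\[
\cG_m(R) \longrightarrow \prod_i\cG_m(R_i), \qquad m \leq n,
\]
compatible with the projections and with the invariants $e_p$.
\end{lemma}
\begin{proof}
Let $L_i$ be extension of scalars. Let $\cF$ be the class of reduced functors on compact $R_i$-modules with $n!$-complete values. The Tate construction for $\Sigma_m$ of a bounded below spectrum is a limit of spectra killed by powers of $m!$. So $\cF$ contains $\Theta_m$ and $\Psi_m$, and it is a class of coefficients.

We claim that $L_iU_\cC$ is $m$-generic for $\cF$ whenever $\cC \in \cG_m(R)$. A multiexact functor $M$ of $k$ compact $R_i$-modules corresponds to the module $\overline{M} = M(R_i,\ldots,R_i)$ over $R_i^{\otimes (k+1)}$, and $\otimes^k$ corresponds to $R_i$. By genericity of $U_\cC$, the map $\kappa_{L_iU_\cC}$ is
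\[
\map_{R_i^{\otimes(k+1)}}(R_i,\overline{M}) \longrightarrow \map_{R^{\otimes(k+1)}}(R,\overline{M}) \simeq \map_{R_i^{\otimes(k+1)}}(R_i \otimes_R \cdots \otimes_R R_i,\overline{M}).
\]
The multiplication $R_i \otimes_R \cdots \otimes_R R_i \to R_i$ is an equivalence modulo each $p \leq n$, since modulo $p$ we may replace $R$ by $\prod_jR_j$. As $\overline{M}$ is complete, the claim follows.

Define $b_i(\cC) = \langle L_iU_\cC \rangle$. By Remark \ref{rmk:formula}, these maps commute with the projections, and on the fiber over $\cB$ they give
\[
T_m(U_\cB) \longrightarrow \prod_iT_m(L_iU_\cB) \simeq \prod_iT_m(U_{b_i\cB}).
\]
The integer $m!$ acts invertibly on the cofiber of $X^{\otimes m} \to \prod_i(L_iX)^{\otimes m}$. So $\Theta_m(X) \simeq \prod_i\Theta_m(L_iX)$, and likewise for $\Psi_m$. Hence the map on fibers is an equivalence, and the lemma follows by induction on $m$. The same description shows that the transformation $\Delta_p$ of $b_i\cC$ on $L_iX$ is induced by that of $\cC$ on $X$. Taking $X=R$ gives the statement about $e_p$.
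\end{proof}

\subsection{The Frobenius obstruction}

For a ring $A$, possibly nonunital, let $\can\colon A \to A^{tC_p}$ be the canonical map. Let
\[
\Fr\colon A \longrightarrow (A^{\otimes p})^{tC_p} \longrightarrow A^{tC_p}
\]
be the Tate-valued Frobenius of \cite[IV.1.1]{NS}, which is the Tate diagonal of spectra followed by multiplication.

\begin{proposition}\label{prop:frobenius}
Suppose that $R$ is $p$-complete and admits a $p$-stage with $e_p = 1$. Then the idempotent $1 \in H_0(R;\Fp)$ is spherical.
\end{proposition}
\begin{proof}
Say that $A$ has property $(\ast)$ if $\Fr \circ x \simeq \can \circ x$ for every map $x\colon E \to A$ from a finite spectrum.

We first show that $R$ has $(\ast)$. Restrict $\Delta_p$ to $C_p$ and evaluate it on the modules $R \otimes E$. This gives a transformation $E \to (R \otimes E^{\otimes p})^{tC_p}$ between exact functors of $E \in \Sp^c$. It is determined by its value on $S$, which is $1$. So it is induced by the Tate diagonal of spectra. Now $(\ast)$ is the naturality of $\Delta_p$ for the $R$-linear extension $R \otimes E \to R$ of $x$.

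Followed by the map $\pi_0R^{tC_p} \to \pi_0R/p$, the Frobenius is the $p$th power map \cite[IV.1.2]{NS}. So $x^p = x$ in $k = \pi_0R/p$. Consequently each localization of $k$ at a prime ideal is $\Fp$, and is obtained by inverting idempotents. Lift these idempotents to $\pi_0R$ and invert them, obtaining a ring $A$ with $H_0(A;\Fp) = \Fp$. It suffices to show that $H_i(A;\Fp) = 0$ for all $i>0$ and all such $A$. Suppose not, and let $d \geq 1$ be the least degree with $H_d(A;\Fp) \neq 0$.

Every map from a finite spectrum to $A$ lifts to $R$, because $A$ is a filtered colimit of direct factors of $R$. So $A$ has $(\ast)$. So does $A \otimes A$. Indeed, a map from a finite spectrum to $A \otimes A$ factors through a map $x_1 \otimes x_2$ with finite source, and both $\Fr$ and $\can$ are natural ring maps. Let $J$ be the fiber of the multiplication $A \otimes A \to A$. It is a nonunital ring, and $J \to A \otimes A$ is split injective as a map of spectra. Hence $J^{tC_p} \to (A \otimes A)^{tC_p}$ is split injective, and $J$ has $(\ast)$ as well.

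The mod $p$ homology of $J$ vanishes below degree $d$, and $H = H_d(J;\Fp)$ is nonzero. Let $g\colon J \to \Sigma^dH$ be the class inducing the identity on $H$. The homology of $(J^{\otimes p})_{hC_p}$ vanishes below degree $pd>d$. So the composite $J^{\otimes p} \to J \to \Sigma^dH$ is equivariantly null, and $g^{tC_p} \circ \Fr \simeq 0$. By $(\ast)$ we get
\[
\can \circ g \circ x \simeq g^{tC_p} \circ \can \circ x \simeq 0
\]
for every $x\colon E \to J$ with $E$ finite. But $\can\colon \Sigma^dH \to (\Sigma^dH)^{tC_p}$ is split injective, being a map of $\Fp$-modules which is injective on homotopy. So every $g \circ x$ is null. Each homology class of $J$ comes from a finite spectrum, so $H=0$. This is a contradiction.
\end{proof}

\subsection{A classification of towers}

For a profinite set $T = \varprojlim T_j$, consider the ring $W_T = \varinjlim S_{(p)}^{T_j}$.

\begin{lemma}\label{lem:local}
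For every $n$, the one-point family $V^1$ in $\Mod_{W_T}$ is $n$-generic for some class of coefficients.
\end{lemma}
\begin{proof}
Put $W = W_T$. Let $\cF$ consist of the reduced functors $F$ such that $\epsilon F(X) \to \epsilon F(\epsilon X)$ is an equivalence for every idempotent $\epsilon \in \pi_0W$. This is a class of coefficients. Let $M = \mathrm{cr}_kF$ for a $k$-excisive $F \in \cF$, and let $\overline{M}$ be the corresponding $W^{\otimes(k+1)}$-module. The map $\kappa_{V^1}$ is the evaluation
\[
\map_{W^{\otimes(k+1)}}(W,\overline{M}) \longrightarrow \overline{M}.
\]
The condition on $F$ implies that $\epsilon \otimes 1 \otimes \cdots \otimes 1$ and $\epsilon^{\otimes(k+1)}$ act in the same way on $\pi_*\overline{M}$. So for every decomposition $1 = \sum\epsilon_j$ into orthogonal idempotents, the element $\sum\epsilon_j^{\otimes(k+1)}$ acts invertibly on $\overline{M}$. The ring $W$ is obtained from $W^{\otimes(k+1)}$ by inverting these elements. Hence the evaluation is an equivalence.
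\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connective}]
An idempotent $\epsilon_p \in \pi_0R/p$ splits $R^\wedge_p$ as a product $R_p' \times R_p''$, with $\epsilon_p$ equal to $1$ on the first factor and $0$ on the second.

Let $\cC$ be a $2p$-stage. By Theorem \ref{thm:tensor}(a) and Lemma \ref{lem:idempotents}, its invariant $e_p$ corresponds to an idempotent $\epsilon_p$. Apply Lemma \ref{lem:basechange} to the rings $R_p'$, $R_p''$ and $R^\wedge_\ell$ for $\ell<p$. We obtain a $p$-stage for $R_p'$ with $e_p = 1$. Since $H_*(R_p';\Fp) = \epsilon_pH_*(R;\Fp)$, Proposition \ref{prop:frobenius} proves (a).

Now let $(\epsilon_p)_{p \leq n}$ be a sequence of spherical idempotents, and put $\epsilon_p = 0$ for $n<p \leq 2n$. The ring $\epsilon_pH_0(R;\Fp)$ satisfies $x^p = x$. By Stone duality it is the ring of continuous $\Fp$-valued functions on a profinite set $T_p$. Lifting idempotents gives a ring map $W_{T_p} \to R_p'$. It is an isomorphism on mod $p$ homology, hence an equivalence modulo $p$, and all other primes are invertible on both sides. Lemma \ref{lem:basechange} therefore gives compatible equivalences
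\[
\cG_m(R) \simeq \prod_{p \leq 2n}\cG_m(W_{T_p}) \times \cG_m(R_p''), \qquad m \leq 2n.
\]
The invariants of a $p$-local ring at primes other than $p$ lie in the zero ring. So our sequence corresponds to the constant sequence $1$ on each $W_{T_p}$ and to the zero sequence on each $R_p''$. The former is rigid and realized by Lemma \ref{lem:local} and Proposition \ref{prop:unit}. The latter is rigid by Theorem \ref{thm:tensor}(b), and is realized by $\cZ$. Thus $(\epsilon_p)_{p \leq n}$ is rigid and realized. Together with (a) this proves (b).

By (a) the map in (c) is defined, and by Lemma \ref{lem:limit} all its fibers are contractible.
\end{proof}

\section{Examples}

\subsection{Spaces and spectral Lie algebras}

\begin{proof}[Proof of Theorem \ref{thm:introB}]
We have $H_*(S;\Fp) = \Fp$, so $B_p(S) = \{0,1\}$ for every $p$. Theorem \ref{thm:connective} identifies a tower with the set of primes at which $e_p = 1$. For pointed spaces the coalgebra $U(S^0)$ is the unit, so all $e_p = 1$. For spectral Lie algebras all $e_p = 0$.
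\end{proof}

In the same way there are exactly two towers for $S_{(p)}$. Under Lemma \ref{lem:basechange}, the tower of a set of primes $P$ localizes to the tower of spaces at the primes in $P$, and to the tower of Lie algebras at the others. Of the components $\pi_0\cG_2(\Sp^\otimes) = \mathbb{Z}_2$, only $0$ and $1$ extend to a $4$-stage. The next result shows that this obstruction appears no earlier.

\begin{proposition}\label{prop:sharp}
The map $e_p\colon \cG_{2p-1}(\Sp^\otimes) \to \pi_0A_p = \mathbb{Z}_p$ is surjective.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:basechange} we may work with $S_{(p)}$. Then $\cG_{p-1}$ is contractible, and $\cG_p \simeq \Omega^\infty A_p$ by Lemma \ref{lem:sylow}(c). The Segal conjecture for $C_p$, proved by Lin and Gunawardena, gives $A_p \simeq S^\wedge_p$; see \cite[III.1.7]{NS}.

For $p<m<2p$, a Sylow $p$-subgroup $C_p \subseteq \Sigma_m$ is generated by a $p$-cycle. Let $\nu$ be its partition into orbits. In a $C_p$-fixed partition $\lambda$, the elements of the cycle either lie in one block or are all singletons. So the least common coarsening $\lambda \vee \nu$ is not indiscrete, and the zigzag $\lambda \leq \lambda \vee \nu \geq \nu$ contracts $\Pi_m^{C_p}$. The remaining cells of $\Pi_m$ are free. Hence $\Theta_m \to \Psi_m$ is an equivalence, and $\cG_{2p-1} \simeq \cG_p$.
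\end{proof}

\subsection{Other tensor categories}

\begin{example}
If $R$ is connective and $\pi_0R = \mathbb{Z}$, the towers for $\Mod_R$ correspond to sets of primes at which $S \to R$ is a $p$-adic equivalence. In particular there is a unique tower for $\mathrm{tmf}$. If $R$ is the \'etale extension of $S$ with $\pi_0R = \mathbb{Z}[\frac12,i]$, the towers correspond to sets of maximal ideals of $\pi_0R$ whose residue field is a prime field.
\end{example}

\begin{example}\label{ex:galois}
We give two inequivalent towers with the same invariants $e_\ell$. Let $p$ be odd and let $\cO = \mathrm{Fun}(BC_2,\Sp_{(p)})$. This tensor category is a product of two copies of $\Sp_{(p)}$, generated by $\one$ and the sign object $\sigma$. For $a \in \mathbb{Z}_{(p)}^\times$, take the \'etale $S_{(p)}$-algebra with $\pi_0 = \mathbb{Z}_{(p)}[t]/(t^2-a)$. The involution $t \mapsto -t$ makes it an algebra in $\cO$, and also acts on this algebra. Its dual is a family $V_a\colon BC_2 \to \cK_n$ with underlying object $\one \oplus \sigma$.

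For $V_a$, both the source and the target of $\kappa$ are
\[
\prod_{j_1,\ldots,j_k \in \mathbb{Z}/2}\map\bigl(\sigma^{j_1+\cdots+j_k}, M(\sigma^{j_1},\ldots,\sigma^{j_k})\bigr).
\]
The components $\sigma^{j_1+\cdots+j_k} \to \sigma^{j_1} \otimes \cdots \otimes \sigma^{j_k}$ of $\delta_k$ are equivalences, since $a$ is a unit. So $V_a$ is $n$-generic for every $n$ and defines a tower $\langle V_a \rangle$.

Let $X$ be a finite sum of copies of $\one$ and $\sigma$. For any tower, the formula $y \mapsto (y^{\otimes p})^{t\Sigma_p} \circ \Delta_p$ defines a natural operation on the underlying cohomology $H^0(X;\Fp)$. For the tower $\langle V_a \rangle$ and $X = V_a$, this operation is the $p$th power map of $\Fp[t]/(t^2-a)$. It is the identity on $H^0(\one;\Fp)$, so $e_p = 1$ by Lemma \ref{lem:idempotents}. On $H^0(\sigma;\Fp)$ it is multiplication by $a^{(p-1)/2}$. Thus $\langle V_1 \rangle$ and $\langle V_a \rangle$ are inequivalent when $a$ is not a square modulo $p$.
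\end{example}

\appendix

\section{Tensor products of truncated coalgebras}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:monoidal}]
(a) The functor $\odot^n$ is the limit of the diagram of iterated tensor products in \cite[4.10]{H}. For symmetric monoidal $\cO$ this diagram is constant. Its indexing category is equivariantly equivalent to $\Pi_n$, by the proof of \cite[6.27]{H}.

(b) A coalgebra in the sense of \cite[4.14]{H} is a fibration of operads extending $\cO_{X/} \to \cO$ and preserving tensor products. For symmetric monoidal $\cO$ this is a left fibration, classified by a nonunital lax symmetric monoidal structure on $\mathrm{Map}(X,-)$. The Yoneda embedding is symmetric monoidal for Day convolution, so such a structure is a nonunital commutative algebra structure on $X \in \cO^{\mathrm{op}}$. The same applies in arities at most $n$ \cite[C.29]{H}. Thus $\cK_n^{\mathrm{op}}$ consists of the $n$-truncated nonunital commutative algebras in $\mathcal{V} = (\cO^c)^{\mathrm{op}}$.

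Equivalently, these are the algebras over the operad $\mathbf{F}_n$ in spaces freely generated by the $n$-truncation of the nonunital commutative operad. By \cite[C.13]{H}, the space $\mathbf{F}_n(n)$ is contractible and $\mathbf{F}_{n-1}(n) \simeq \Pi_n$. Write $\mathrm{Free}(K)$ for the free operad on a $\Sigma_n$-space $K$ in arity $n$. We obtain a square of operads
\[
\xymatrix{
\mathrm{Free}(\Pi_n) \ar[r]\ar[d] & \mathrm{Free}(\ast) \ar[d] \\
\mathbf{F}_{n-1} \ar[r] & \mathbf{F}_n.
}
\]
An algebra over $\mathrm{Free}(K)$ in $\mathcal{V}$ is a compact object $X$ with a map $X \to ((X^{\otimes n})^K)^{h\Sigma_n}$. The square of \cite[4.23]{H} records $\delta_n$ and the iterated comultiplications indexed by chains of partitions, so it is obtained from this one by taking algebras.

Algebras over any operad in $\mathcal{V}$ carry a pointwise symmetric monoidal structure, natural in the operad and in $\mathcal{V}$ \cite[3.2.4.4]{HA}. For $\mathrm{Free}(K)$ this is the structure induced by the lax monoidal functor $((X^{\otimes n})^K)^{h\Sigma_n}$.

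It remains to pass to Tate constructions. For compact $X$, a map $X \to Y^{t\Sigma_n}$ is the same as a map $X \to Y$ in the Verdier quotient of $\mathrm{Fun}(B\Sigma_n,\cO)$ by the induced objects, as in \cite[\S I.3]{NS}. The induced objects generate a tensor ideal. So the quotient functor is symmetric monoidal and natural in $\cO$, which proves (b).

(c) Let $\mathrm{Surj}_{\leq n}$ be the category of the pointed sets $\langle 0 \rangle,\ldots,\langle n \rangle$ and surjections. A $2n$-truncated algebra $Z$ is a section of $\mathcal{V}^\otimes$ over $\mathrm{Surj}_{\leq 2n}$ preserving inert maps. Restrict it along the smash product
\[
\mathrm{Surj}_{\leq 2} \times \mathrm{Surj}_{\leq n} \longrightarrow \mathrm{Surj}_{\leq 2n}.
\]
By the definition of the pointwise monoidal structure \cite[3.2.4.1]{HA}, the result is a $2$-truncated algebra in $\cK_n^{\mathrm{op}}$ with underlying object $Z$. Its multiplication is the required map. The relation with $\delta_{2k}$ comes from the factorization $\langle 2k \rangle \to \langle 2 \rangle \to \langle 1 \rangle$.
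\end{proof}

\end{document}
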